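# Fluctuations of the thermal conductance of one dimensional disordered harmonic chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the thermal conductance $G$ of a harmonic chain with random springs beyond its leading $L^{-1/2}$ scaling, for any coupling to the baths and across the quantum to classical crossover. If the inverse spring constants have tail exponent $\epsilon>2$, the next term is random, and we derive its limit law. It is Gaussian and of order $L^{-3/4}$ for $\epsilon>8/3$. It is Lévy stable and of order $L^{2/\epsilon-3/2}$ for $\epsilon<8/3$. The variance has a different threshold and scales as $L^{-\min(\epsilon,3)/2}$. For $\epsilon>3$, the ratio of variance to mean is a universal multiple of the inverse transit time of sound.

*Introduction.–* Heat crosses a long disordered harmonic chain through the phonons whose localization length exceeds the length $L$ of the chain. For random masses, the mean current scales as $L^{-1/2}$ with free ends and as $L^{-3/2}$ with fixed ends [1,2]. Both laws have been studied rigorously [3–5].

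Random springs with a power-law distribution of exponent $\epsilon$ were considered in Ref. [6]. Ash, Amir, Bar-Sinai, Oreg and Imry [7] extended that work to general coupling and temperature, using scaling arguments and numerics. They placed uniform disorder and all $\epsilon>2$ in one weak-disorder class, in which $G\propto L^{-1/2}$ and the data collapse onto a scaling curve. Recent work treats localization exponents [8] and correlated disorder [9].

How far does a single chain lie from the scaling curve? Ref. [7] left this open, and asked whether phonons have a counterpart of the universal conductance fluctuations of electrons [10]. Fluctuations of the transmission at fixed frequency have been simulated in nanotubes [11]. We know of no published result on the order or the law of the fluctuations of $G$, which depend on correlations between frequencies.

Here we answer both questions for all $\epsilon>2$. The weak-disorder class splits at $\epsilon=8/3$ and again at $\epsilon=3$. The proofs are in the supplemental material.

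*Model & background.–* We use the model and units of Ref. [7]. Unit masses are joined by $N=L$ independent, identically distributed springs $K_n$. The baths are ordered chains whose masses and springs equal $k$, attached through springs $k$. Any fixed $k>0$ is allowed. With $\omega_T=T/\hbar$ and transmission coefficient $\tau$,

$$G=\frac1{2\pi}\int_0^2\frac{(\omega/2\omega_T)^2}{\sinh^2(\omega/2\omega_T)}\,\tau(\omega)\,d\omega .\tag{1}$$

Let the compliance $c_n=1/K_n$ have mean $\bar c$ and variance $\sigma^2>0$, and put $\eta_n=(c_n-\bar c)/\sigma$. We assume

$$y^{\epsilon}\,\mathrm{Prob}(\eta_n>y)\to A\in[0,\infty)\quad(y\to\infty),\qquad \epsilon>2 .\tag{2}$$

The power law $P(K)\propto K^{\epsilon-1}$ on $(0,1]$ has $A=\sigma^{-\epsilon}$. Uniform disorder of width $W<2$ has $A=0$ for every $\epsilon$.

The sound velocity, the reflection amplitude of a contact, the cutoff frequency and the temperature parameter are

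$$v=\bar c^{-1/2},\qquad \rho=\frac{v-k}{v+k},\qquad \omega_L=\frac{\sqrt{\bar c}}{\sigma\sqrt N},\qquad \vartheta=\frac{\omega_L}{\omega_T}.$$

The temperature may depend on $N$, provided that $\vartheta$ has a finite limit. At fixed $T$ this limit is zero. We write

$$I=2\pi G/\omega_L,\qquad w(x)=\frac{(\vartheta x/2)^2}{\sinh^2(\vartheta x/2)} .$$

*Analytical results.–* Let $\Psi_\lambda$ be the Legendre function of degree $-\frac12+i\lambda$. For $\lambda>0$ set

$$E_\lambda=\frac{1+4\lambda^2}{16},\qquad d\mu=\frac{2\pi\lambda\tanh\pi\lambda}{\cosh\pi\lambda}\,\Psi_\lambda\Big(\frac{1+\rho^2}{1-\rho^2}\Big)^2d\lambda .$$

Then $g(s)=\int e^{-sE_\lambda}d\mu$ is the classical mean transmission of a random slab [12], averaged over Fabry–Pérot fringes. Define

$$a=\int_0^\infty w\,g(x^2)\,dx,\qquad a_2=-\int_0^\infty w\,x^2g'(x^2)\,dx>0,\tag{3}$$

$$\chi(y)=\int_0^\infty dx\,w\int d\mu\;e^{-x^2E_\lambda}\big[\Psi_\lambda(1+x^2y^2/2)-1\big].\tag{4}$$

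The function $\chi$ is bounded, is negative for $y\ne0$, and equals $-a_2y^2+O(y^4)$.

One more constant is needed. On the unit disc let

$$X_+=\tfrac i2(\partial_{\bar z}-z^2\partial_z),\qquad X_-=\overline{X_+},\qquad \Delta=(1-|z|^2)^2\partial_z\partial_{\bar z},$$

$$f_j(z)=\frac{(1-\rho^2)(1-|z|^2)}{1-\rho^2|z|^2}(\rho z)^j,\qquad f_{-j}=\overline{f_j}\qquad(j\ge0).$$

For $\alpha\in\{\pm1\}^r$ and $0=t_0<t_1<\dots<t_r<t_{r+1}=1$, put

$$\Gamma_{\alpha,j}(x,t)=x^r\,e^{-\frac{x^2}4\sum_{i=0}^r(t_{i+1}-t_i)(j+\alpha_{i+1}+\dots+\alpha_r)^2}\,\big(e^{x^2\Delta/4}X_{\alpha_1}\cdots X_{\alpha_r}f_j\big)(\rho),\tag{5}$$

$$B=\sum_{r\ge1}\sum_{\alpha}\sum_{j\in\mathbb Z}\int_0^\infty dx\,w^2\int_{0<t_1<\dots<t_r<1}d^rt\;\delta(\alpha\cdot t+j)\,|\Gamma_{\alpha,j}|^2 .\tag{6}$$

A delta function supported on a face of the simplex has weight $1/2$. We prove that the series converges. Its terms with $r=2$, $j=0$ give $B\ge\int w^2x^4g'(x^2)^2dx>0$.

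Below, the centering $a$ is evaluated at the actual $\vartheta$, and the other constants at its limit.

**Theorem 1 (limit laws).** Let $\mathcal N$ be a centered Gaussian variable of variance $V_1=\pi\sigma B/\bar c$. For $\epsilon<4$, let $S$ be an independent stable variable with mean zero and Lévy measure $\frac{\epsilon}{2}A\,u^{-1-\epsilon/2}du$ on $u>0$. As $N\to\infty$, in distribution,

$$\begin{aligned}
N^{1-2/\epsilon}(I-a)&\to-a_2S, &&2<\epsilon<8/3,\\
N^{1/4}(I-a)&\to\mathcal N-a_2S, &&\epsilon=8/3,\\
N^{1/4}(I-a)&\to\mathcal N, &&\epsilon>8/3 .
\end{aligned}\tag{7}$$

**Theorem 2 (variance).** We have $\langle I\rangle\to a$. For $2<\epsilon\le3$,

$$\mathrm{Var}\,I=V_1N^{-1/2}+V_2N^{1-\epsilon/2}+o(N^{1-\epsilon/2}),\qquad V_2=A\epsilon\int_0^\infty\frac{\chi(y)^2}{y^{1+\epsilon}}\,dy .\tag{8}$$

For $\epsilon>3$, $\mathrm{Var}\,I\sim V_1N^{-1/2}$. Equivalently,

$$\frac{\mathrm{Var}\,G}{\langle G\rangle}\sim\frac{B}{2a}\,\frac vL .\tag{9}$$

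The coefficient $B/2a$ depends only on $\rho$ and $\vartheta$. For matched contacts at fixed temperature it is a pure number, independent of the strength and the distribution of the disorder. Table I collects the exponents.

| Disorder | Typical fluctuation of $G$ | Limit law | $\mathrm{Var}\,G$ |
|---|---|---|---|
| Uniform ($W<2$), or $\epsilon>3$ | $L^{-3/4}$ | Gaussian | $L^{-3/2}$, universal ratio (9) |
| $8/3<\epsilon\le3$ | $L^{-3/4}$ | Gaussian | $L^{-\epsilon/2}$ |
| $\epsilon=8/3$ | $L^{-3/4}$ | Gaussian plus stable | $L^{-4/3}$ |
| $2<\epsilon<8/3$ | $L^{2/\epsilon-3/2}$ | Stable, index $\epsilon/2$ | $L^{-\epsilon/2}$ |

*Table I. Fluctuations of the conductance. In every row $\langle G\rangle\propto L^{-1/2}$.*

The thresholds have a simple interpretation. About $\sqrt N$ modes carry heat, and interference makes each fluctuate, which gives a relative fluctuation $N^{-1/4}$. The empirical variance of the compliances fluctuates by $N^{2/\epsilon-1}$ and changes the localization length of all modes together. These two effects are equal at $\epsilon=8/3$.

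In addition, a sample contains a spring with $\eta\approx y\sqrt N$, $y$ of order one, with probability of order $N^{1-\epsilon/2}$. Such a spring changes $I$ by $\chi(y)$. These rare samples dominate the variance when $\epsilon<3$.

*Conclusions and discussion.–* In units of the thermal conductance quantum, the scaling curve of Ref. [7] is $3\vartheta a(\rho,\vartheta)/\pi^2$ for $\epsilon>2$. This leading term is what the diffusion approximation [3,12] leads one to expect. The new results are the second-order term (7), the variance (8) and the two thresholds.

Equation (9) is a phonon counterpart of universal conductance fluctuations, and it holds for power-law springs exactly when $\epsilon>3$. For $8/3<\epsilon<3$ the limit law is still Gaussian, but the variance greatly exceeds the square of its width. We have not summed Eq. (6) in closed form, and we do not treat $\epsilon\le2$.

## Supplemental material

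If $\epsilon\ge4$, Eq. (2) also holds with $\epsilon=7/2$ and $A=0$. We may therefore assume $2<\epsilon<4$.

We write $\|\cdot\|_p$ for the $L^p$ norm over the disorder and $\langle\cdot\rangle_n$ for the average given $\eta_1,\dots,\eta_n$. Positive constants $C,c$ may change from line to line. Put

$$y_m=\frac{\eta_m}{\sqrt N},\qquad \beta_n=\sum_{m\le n}y_m,\qquad \Lambda=\ln N,\qquad \delta_N=N^{1-\min(\epsilon,3)/2}\Lambda^C .$$

Since $\eta_m$ is bounded below, Eq. (2) gives

$$\langle\min(y_m^2,y_m^4)\rangle\le CN^{-\epsilon/2},\qquad N\langle\min(y_m^2,|y_m|^3)\rangle\le\delta_N .\tag{S1}$$

The error $\delta_N$ is smaller, by a power of $N$, than both $N^{2/\epsilon-1}$ and $N^{1/2-\epsilon/4}$. For $\epsilon>5/2$ it is also $o(N^{-1/4})$.

### I. The transfer matrix as a random walk on the disc

Let $\zeta$ be $\omega$ times the ratio of displacement to tension. A spring acts as $\zeta\to\zeta+\omega c_n$, and a unit mass as $1/\zeta\to1/\zeta-\omega$. Both are isometries for the hyperbolic distance $d$ on the upper half plane.

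A travelling wave in a bath has $\zeta_b=(i/k)e^{i\arcsin(\omega/2)}$. If $\mathcal T$ is the map from one bath to the other, the reflection amplitude has modulus $|\mathcal T\zeta_b-\zeta_b|/|\mathcal T\zeta_b-\bar\zeta_b|$. Hence

$$\tau=\cosh^{-2}\big[d(\mathcal T\zeta_b,\zeta_b)/2\big].\tag{S2}$$

For small $\omega$, write $\omega\sqrt{\bar c}=2\sin(q/4)$ and set

$$\gamma=\frac{\sigma}{2\bar c},\qquad \nu=4\gamma\tan\frac q4,\qquad x=\gamma q\sqrt N,\qquad \tilde x=\nu\sqrt N .$$

Both $\tilde x$ and $\omega/\omega_L$ equal $x[1+O(q^2)]$.

The mean spring followed by a mass is a rotation by $q$ about $\zeta_*=-\omega\bar c/2+i\sqrt{\bar c}\cos(q/4)$. In the coordinate $Z=(\zeta-\zeta_*)/(\zeta-\bar\zeta_*)$, the random part of spring $n$ is the flow $\dot Z=-\frac i2(1-Z)^2$, run for a time $\nu\eta_n$. Writing $Z=e^{i\varphi}z$, we lift this to the flow $\Phi_s$ of

$$X=\partial_\varphi+e^{i\varphi}X_++e^{-i\varphi}X_- .$$

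The state $\mathbf z_n=(z_n,\varphi_n)$ is thus obtained from $\mathbf z_{n-1}$ by applying $\Phi_{\nu\eta_n}$ and adding $q$ to $\varphi$. We start from $(\rho,0)$, so that $\varphi_n=qn+\tilde x\beta_n$.

Up to a hyperbolic distance $O(q)$, both contacts lie at $Z=\rho$. Equation (S2) then gives

$$\tau=[1+O(q)]\,f(e^{i\varphi_N}z_N),\qquad f(z)=\frac{(1-\rho^2)(1-|z|^2)}{|1-\rho z|^2}=\sum_jf_j(z).\tag{S3}$$

Let $R=i(z\partial_z-\bar z\partial_{\bar z})$. For a function $F(z)$, direct calculation gives

$$\tfrac12X^2F=\mathcal LF+\sum_{l=\pm1,\pm2}e^{il\varphi}H_lF,\qquad \mathcal L=\tfrac12(X_+X_-+X_-X_+)=\tfrac14(\Delta+R^2),\tag{S4}$$

with $H_{\pm1}=\pm\frac i2X_\pm$ and $H_{\pm2}=\frac12X_\pm^2$. Put $P_t=e^{tx^2\mathcal L}$.

The fields $X_\pm,R$ generate isometries, so they commute with $\Delta$. Also $[R,X_\pm]=\pm iX_\pm$ and $Rf_j=ijf_j$. Equation (5) can therefore be written as

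$$\Gamma_{\alpha,j}=x^r\big(P_{t_1}X_{\alpha_1}P_{t_2-t_1}\cdots X_{\alpha_r}P_{1-t_r}f_j\big)(\rho).\tag{S5}$$

By a *derivative* $D$ we mean a product of the fields $X_\pm,R$. A rotation multiplies $D$ by a phase, and $e^{sR^2}$ is an average of rotations. Hence $\sup|DP_tF|\le\sup|DF|$.

Let $h=(1-|z|^2)^{1/2}$. It satisfies $|Dh|\le Ch$ and $\Delta h=-\frac12(1-|z|^2/2)h\le-h/4$. Moreover $|Df_j|\le C(1+|j|)^C|\rho|^{|j|}h$. For $f^\psi(z)=f(e^{i\psi}z)$ it follows that

$$|DP_tf^\psi|\le Ce^{-tx^2/16}\,h .\tag{S6}$$

The flow $\Phi_s$ changes $h$ by at most a factor $1+|s|$. So if $F$ and its derivatives are $O(h)$, the Taylor remainders of $F\circ\Phi_s$ after first and second order are $O(s^2)h$ and $O(\min(s^2,|s|^3))h$.

Finally, the Mehler–Fock formula and the product formula for Legendre functions give

$$f_0(z)=\int_0^\infty\frac{2\pi\lambda\tanh\pi\lambda}{\cosh\pi\lambda}\,\Psi_\lambda(\cosh d(\rho,0))\,\Psi_\lambda(\cosh d(z,0))\,d\lambda .\tag{S7}$$

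The last factor is an eigenfunction of $\mathcal L$ with eigenvalue $-E_\lambda$. Thus $P_1f_0(\rho)=g(x^2)$.

### II. Contribution of the localized modes

For small $q$, define

$$\hat h=h+\nu^2\sum_l\frac{e^{il\varphi}H_lh}{1-e^{ilq}}=[1+O(q)]\,h .$$

In one step, the mean increment of the added term cancels the oscillating terms of Eq. (S4). The mean increment of $\hat h$ is therefore $\nu^2\mathcal Lh+o(\nu^2)h\le-cq^2\hat h$. For $q$ below a fixed $q_1$ we obtain

$$\langle h(z_n)\rangle\le2e^{-cq^2n}.\tag{S8}$$

The remaining frequencies form a compact interval $[\omega_1,2]$. For each of them, the group generated by the transfer matrices contains a nontrivial shear, and a conjugate of it with a different fixed direction. The group is thus noncompact and strongly irreducible. By Furstenberg's theorem [13], $n^{-1}\langle\ln\|\mathcal T_ne\|\rangle$ has a positive limit, uniformly in the unit vector $e$. Here $\mathcal T_n$ is the product of $n$ transfer matrices.

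Choose $n$ such that $\inf_e\langle\ln\|\mathcal T_ne\|\rangle>1$. This persists in a neighborhood of the frequency, and there $\sup_e\langle\|\mathcal T_ne\|^{-s}\rangle<1$ for small $s>0$. Iteration and compactness give $\langle\|\mathcal T\|^{-s}\rangle\le Ce^{-cN}$ on $[\omega_1,2]$, for some $0<s\le1$.

By Eq. (S2), $\tau\le\tau^{s/2}\le C\|\mathcal T\|^{-s}(4-\omega^2)^{-s/2}$, which is integrable at the band edge. Together with Eq. (S8) and $0\le\tau\le1$, this shows that the frequencies with $x>\Lambda$ contribute less than any power of $N$ to $I$ in $L^2$. Consequently

$$\|I-\mathcal I(\beta_N)\|_2\le\delta_N,\qquad \mathcal I(\beta)=\int_0^\Lambda w\,f^\psi(z_N)\,dx,\qquad \psi=qN+\tilde x\beta .\tag{S9}$$

The total phase $\beta_N$ depends on all the springs. We treat it as a deterministic parameter $\beta$ and substitute $\beta_N$ at the end, using the Sobolev inequality

$$\sup_{|\beta|\le\beta_*}|F|^p\le C\int_{-\beta_*}^{\beta_*}\big(|F|^p+|F'|^p\big)d\beta\qquad(\beta_*\ge1).\tag{S10}$$

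Since $\partial_\beta f^\psi=\tilde xRf^\psi$, derivatives in $\beta$ have the same form as the quantities themselves.

### III. Expansion at one frequency and a bound on frequency integrals

**Lemma 1.** Let $x\le\Lambda$ and $n\le N$, and let $F(z)$ have derivatives bounded by one up to a sufficiently high fixed order. Put $u_m=P_{(n-m)/N}F$ and

$$J_m(y)=u_m(\Phi_{\tilde xy}\mathbf z_{m-1})-u_m(z_{m-1})-\tilde xy\,Xu_m(\mathbf z_{m-1}).$$

Then, uniformly in the initial state,

$$F(z_n)=P_{n/N}F(z_0)+\sum_{m\le n}\tilde xy_m\,Xu_m(\mathbf z_{m-1})+\sum_{m\le n}\big[J_m(y_m)-\langle J_m(y_m)\rangle_{m-1}\big]+e,\tag{S11}$$

with $\|e\|_2\le\delta_N$. The second sum has $L^2$ norm at most $\Lambda^CN^{1/2-\epsilon/4}$.

*Proof.* Telescope $u_m(z_m)$. The remainder $e$ is the sum over $m$ of $\langle J_m(y_m)\rangle_{m-1}+(u_m-u_{m-1})(z_{m-1})$. By Taylor expansion and Eqs. (S1) and (S4), the terms with $\mathcal L$ cancel, and

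$$e=\frac{x^2}N\sum_l\sum_mU_{m,l}+O(\delta_N),\qquad U_{m,l}=e^{il\varphi_{m-1}}H_lu_m(z_{m-1}).$$

The difference $U_{m+1,l}-e^{ilq}U_{m,l}$ is a martingale increment of $L^2$ norm $O(\nu)$, plus a term $O(x^2/N)$. Summing gives $\|(1-e^{ilq})\sum_mU_{m,l}\|_2\le C(1+x^2)$. Since $|1-e^{ilq}|\ge cx/\sqrt N$, the bound on $e$ follows.

The last claim follows from $J_m(y)^2\le\Lambda^C\min(y^2,y^4)$, orthogonality and Eq. (S1). ∎

The next lemma is the source of the exponent $1/4$. It avoids any calculation of correlations between frequencies.

**Lemma 2.** Let $\mathcal A_n(x)$, $0<x<\Lambda$, depend only on $\eta_1,\dots,\eta_{n-1}$, and put $d_n=\langle\mathcal A_{n+1}-\mathcal A_n\rangle_{n-1}$. Let $l\ne0$ be an integer, let $p\ge2$, and write $\|\mathcal A\|_*^2=\int\|\mathcal A(x)\|_p^2\,dx$. Then

$$\Big\|\Big(\sum_{n\le N}\Big|\int e^{ilqn}\mathcal A_n\,dx\Big|^2\Big)^{1/2}\Big\|_p\le CN^{1/4}\Big(\|\mathcal A_N\|_*+\sum_{n<N}\|d_n\|_*\Big).\tag{S12}$$

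*Proof.* We have $\mathcal A_n=\langle\mathcal A_N-\sum_{m\ge n}d_m\rangle_{n-1}$. Stein's inequality [14] states that, for any random variables $F_n$,

$$\Big\|\Big(\sum_n|\langle F_n\rangle_{n-1}|^2\Big)^{1/2}\Big\|_p\le C_p\Big\|\Big(\sum_n|F_n|^2\Big)^{1/2}\Big\|_p .$$

It removes the conditional averages. By the triangle inequality it then suffices to treat one function $\mathcal A$ that does not depend on $n$, namely $\mathcal A_N$ or a single $d_m$. For such a function, Bessel's inequality in the variable $q$ gives

$$\sum_n\Big|\int e^{ilqn}\mathcal A\,dx\Big|^2\le2\pi\gamma\sqrt N\int|\mathcal A|^2dx .$$

Minkowski's inequality completes the proof. ∎

To bound $\int e^{il\varphi_{n-1}}F_n(x,z_{n-1})\,dx$, we take $\mathcal A_n=e^{il(\varphi_{n-1}-qn)}F_n(x,z_{n-1})$. Because $\langle\eta_n\rangle=0$, the drift $d_n$ is bounded by $|F_{n+1}-F_n|$ plus $Cl^2\nu^2$ times a bound on $F_{n+1}$ and its first two derivatives.

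From now on $u_n=P_{1-n/N}f^\psi$. Define the interference term

$$M(\beta)=N^{-1/4}\sum_n\eta_nY_n,\qquad Y_n=\int_0^\Lambda w\,\tilde x\,Xu_n(\mathbf z_{n-1})\,dx .$$

Only $l=\pm1$ occur in $Y_n$. Equations (S6) and (S8) give $\|d_n(x)\|_p\le CN^{-1}we^{-cx^2}$ and $\|\mathcal A_N(x)\|_p\le Cwe^{-cx^2}$. Lemma 2 and the Burkholder–Rosenthal inequality then give, for $2\le p<\epsilon$ and all real $\beta$,

$$N^{-1/4}\Big\|\Big(\sum_nY_n^2\Big)^{1/2}\Big\|_p+\|M(\beta)\|_p+\|M'(\beta)\|_p\le C\Big(\int w^2e^{-cx^2}dx\Big)^{1/2}.\tag{S13}$$

This holds for any bounded weight $w$. If $f$ is replaced by $f_j$, the right side acquires a factor $(1+|j|)^C|\rho|^{|j|}$.

### IV. Separation of the two sources of fluctuation

Let $\Sigma=\sum_m[\chi(y_m)-\langle\chi(y_m)\rangle]$.

**Lemma 3.** For $|\beta|\le N^{1/4}$,

$$\mathcal I(\beta)=a+N^{-1/4}M(\beta)+\Sigma+\mathcal R(\beta).\tag{S14}$$

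There is $\kappa>0$ such that $\mathcal R$ and $\mathcal R'$ both satisfy

$$\|\mathcal R\|_2\le\delta_N+CN^{1/2-\epsilon/4-\kappa},\qquad \|\mathcal R\|_p\le\delta_N+C_pN^{1/p-1-\kappa}\quad(1<p<\epsilon/2).\tag{S15}$$

*Proof.* Apply Lemma 1 with $n=N$ and $F=f^\psi$, and integrate against $w$.

The first term is $\sum_j\int we^{ij\psi}P_1f_j(\rho)\,dx$. The term $j=0$ gives $a$, up to the negligible range $x>\Lambda$. Since $d\psi/dx\sim\sqrt N/\gamma$, integration by parts shows that the other terms sum to $O(\delta_N)$. The first sum in Eq. (S11) gives $N^{-1/4}M$.

It remains to control $D_m(y)=\int wJ_m(y)\,dx-\chi(y)$. We claim that, for every deterministic $y$,

$$\frac1N\sum_m\langle D_m(y)^2\rangle\le CN^{-2\kappa}\min(y^2,y^4).\tag{S16}$$

Fix a small $\kappa'>0$. For $|y|>N^{\kappa'}$ we have $|D_m|\le C\Lambda+|yY_m|$, and Eq. (S13) proves the claim.

Now let $|y|\le N^{\kappa'}$. The flow $\Phi_s$ transforms $X_\pm,R$ into linear combinations of themselves with coefficients $O(1+s^2)$. So $y^{-2}J_m(y)$ is a smooth function of $(z,\varphi)$ whose derivatives of any fixed order are $O(N^{C\kappa'})$. The same is true of $N$ times its increments in $m$.

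Expand this function in a Fourier series in $\varphi$. By Lemma 2, the nonzero harmonics contribute $O(N^{-1/2+C\kappa'})$ to the mean square of the frequency integral, averaged over $m$. Their sum converges by smoothness in $\varphi$.

Let $\Pi_sF$ be the average of $F\circ\Phi_s$ over $\varphi$. This operator commutes with $\Delta$ and $R$. The zero harmonic is therefore

$$P_{1-m/N}F_y(z_{m-1}),\qquad F_y=y^{-2}(\Pi_{\tilde xy}-1)f^\psi .$$

Apply Lemma 1 to it and integrate over $x$. The first sum is $O(N^{-1/4+C\kappa'})$ in $L^2$ by Lemma 2. The second sum and the remainder are $O(N^{1/2-\epsilon/4+C\kappa'})$.

What is left is $\int wP_1F_y(\rho)\,dx$, up to $O(N^{-1+C\kappa'})$. Its terms with $j\ne0$ are $O(N^{-1/2+C\kappa'})$, again by integration by parts. On the spherical functions in Eq. (S7), $\Pi_s$ is multiplication by $\Psi_\lambda(1+s^2/2)$, because $\cosh d(i,i+s)=1+s^2/2$. The term $j=0$ thus equals $y^{-2}\chi(y)$ up to $O(N^{-1+C\kappa'})$.

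Since $y^4\le N^{2\kappa'}\min(y^2,y^4)$ in this range, taking $\kappa'$ small proves Eq. (S16).

For $1<p\le2$, the martingale $\sum_m[D_m(y_m)-\langle D_m(y_m)\rangle_{m-1}]$ has $p$th moment at most $C\sum_m\langle|D_m(y_m)|^p\rangle$. The variable $y_m$ is independent of the function $D_m$. By Jensen's inequality and Eq. (S16), this moment is at most

$$CN^{1-\kappa p}\big\langle\min(|y_1|^p,|y_1|^{2p})\big\rangle .$$

Equation (S15) follows from Eq. (S1) for $p=2$, and from $\langle|\eta_1|^{2p}\rangle<\infty$ for $p<\epsilon/2$.

For $\mathcal R'$, repeat the argument with $\tilde xRf^\psi$. This function has no $j=0$ component, so $a$ and $\chi$ are replaced by zero. ∎

### V. Gaussian limit of the interference term

Let $S_N=N^{-2/\epsilon}\sum_m(\eta_m^2-1)$. By the stable limit theorem, $S_N\to S$ in distribution.

**Lemma 4.** For $\epsilon\ge8/3$, $B$ is finite and $(M(\beta_N),S_N)\to(\mathcal N,S)$ in distribution.

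*Proof.* We approximate $M(\beta_N)$ by a polynomial in the $\eta_m$. An error is called *negligible* if it can be made arbitrarily small in probability, for all large $N$, by choosing the cutoffs large enough.

By Donsker's theorem we may restrict to $\max_n|\beta_n|\le\beta_*$. Inside martingale sums this is done by inserting the indicator of $|\beta_{n-1}|\le\beta_*$. Each estimate below also holds for the derivative in $\beta$. By Eq. (S10), it then holds uniformly in $|\beta|\le\beta_*$.

*Step 1: cutoffs.* By Eq. (S13), we may keep only $|j|\le j_0$. We may also replace $w$ by its limit, multiplied by a smooth cutoff with compact support in $(0,\infty)$.

*Step 2: one frequency.* Fix $x$ and let $F=X_+f_j$. Summation by parts, as in Lemma 1, shows that $N^{-1}\sum_{m\le tN}e^{il\varphi_{m-1}}\to0$ for $l\ne0$. The same then holds with factors $\eta_m^2$ inserted. By the martingale central limit theorem, $\sum_{m\le tN}y_me^{i\varphi_{m-1}}$ tends to a standard complex Brownian motion.

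Expand $z_m-z_{m-1}$ to second order in $y_m$ and apply the convergence theorem for stochastic equations and integrals [15]. It shows that $z_N$ converges to the value at time one of the diffusion with generator $x^2\mathcal L$ driven by this Brownian motion. The iterated sums converge jointly with it to iterated Itô integrals.

For the diffusion, $F$ at time one has an $L^2$-convergent expansion in iterated integrals [16]. Its kernels are those of Eq. (S5), with $F$ in place of $f_j$. The iterated sums are bounded in $L^p$ for some $p>2$, by Burkholder's inequality, so second moments converge too. Hence $F(z_N)$ is approximated arbitrarily well in $L^2$, as $N\to\infty$, by

$$\sum_{r<r_0}\sum_\alpha\sum_{m_1<\dots<m_r}x^r\big(P_{m_1/N}X_{\alpha_1}\cdots X_{\alpha_r}P_{1-m_r/N}F\big)(\rho)\prod_{s=1}^ry_{m_s}e^{i\alpha_s\varphi_{m_s-1}} .$$

Divide the chain into $n_0$ equal blocks. Let $\beta_{[m]}$ be the value of $\beta$ just before the block containing $m$. Replace each $\varphi_{m-1}$ above by $qm+x\beta_{[m]}$, and call the result $\hat F(x)$.

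The change in each phase factor is bounded, and is small in probability for large $n_0$. By orthogonality and Hölder's inequality, the change in the sum is small in $L^2$. By dominated convergence, $\|F(z_N)-\hat F\|_*$, with $p=2$ and $x$ in the support of $w$, can be made arbitrarily small.

*Step 3: all frequencies.* The commutation relations give

$$X_+P_{1-n/N}f_j=\lambda_nP_{1-n/N}F,\qquad \lambda_n=e^{(2j+1)x^2(1-n/N)/4}.$$

Lemma 1, started at site $n-1$, gives $P_{1-n/N}F(z_{n-1})=\langle F(z_N)\rangle_{n-1}+O(\delta_N)$. An error $O(\delta_N)$ in each $Y_n$ changes $M$ by $O(N^{1/4}\delta_N)\to0$ in $L^2$. So we may use

$$Y_n=2\,\mathrm{Re}\sum_j\int w\,x\,e^{iqn+ix\beta_{n-1}+ij\psi}\,\lambda_n\,\langle F(z_N)\rangle_{n-1}\,dx .$$

Put $\mathcal E_n=\langle F(z_N)-\hat F\rangle_{n-1}$. This is a martingale, and $\lambda_n$ has bounded variation. Lemma 2 and Eq. (S10) give

$$\sum_n\Big\langle\sup_{|\beta'|\le\beta_*}\Big|\int w\,x\,e^{iqn+ix\beta'+ij\psi}\lambda_n\mathcal E_n\,dx\Big|^2\Big\rangle\le C\sqrt N\,\|F(z_N)-\hat F\|_*^2,$$

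where $C$ does not depend on $r_0$ or $n_0$. Taking $\beta'=\beta_{n-1}$ shows that replacing $F(z_N)$ by $\hat F$ in $M$ is negligible.

The same argument, with $\langle\hat F\rangle_{n-1}$ in place of $\mathcal E_n$, bounds the derivative in $\beta'$ by $C\sqrt N$. The oscillation of $\beta_n$ within blocks is small with high probability. So replacing $\beta_{n-1}$ by $\beta_{[n]}$ is negligible. The bound on the derivative in $\beta$ likewise allows us to replace $\beta=\beta_N$ by $\beta_{[N]}$.

The average $\langle\hat F\rangle_{n-1}$ simply restricts the sum defining $\hat F$ to indices below $n$. We have thus replaced $M(\beta_N)$ by

$$Q(b)=\sum_{r\le r_0}\sum_{m_1<\dots<m_r}Q_r(m)\,\eta_{m_1}\cdots\eta_{m_r},$$

evaluated at the random vector $b=(\beta_{[m]})$ of block values. By Eq. (S5), the coefficients are

$$Q_r(m)=N^{\frac14-\frac r2}\sum_{\alpha,\,|j|\le j_0}\int w\,\Gamma_{\alpha,j}\Big(x,\frac mN\Big)\exp\Big\{ix\Big[\frac{\alpha\cdot m+jN}{\gamma\sqrt N}+\sum_s\alpha_sb_{[m_s]}+jb_{[N]}\Big]\Big\}dx .\tag{S17}$$

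*Step 4: the variance at fixed $b$.* Let $b$ be deterministic, with first component zero. Each integral in Eq. (S17) decreases rapidly in $(\alpha\cdot m+jN)/\sqrt N$. It is therefore concentrated within a distance of order $\sqrt N$ of a hyperplane.

Terms belonging to different hyperplanes contribute $O(N^{-1/2})$ to $\sum_mQ_r^2$. The terms $(\alpha,j)$ and $(-\alpha,-j)$ share a hyperplane and are complex conjugates. We sum across the hyperplane by Plancherel's theorem. Since $w$ is supported on $x>0$, the two conjugate terms are orthogonal, and the shifts by $b$ drop out. The limit is $2\pi\gamma$ times the corresponding terms of Eq. (6).

A hyperplane contains a face of the simplex in only three cases:

- $r=1$, $j=0$;
- $r=1$, $j=-\alpha_1$;
- $r=2$, $\alpha_1=-\alpha_2$, $j=0$.

In these cases the sum runs over only one side of the hyperplane. The shift by $b$ vanishes near the face, except on a vanishing fraction of it.

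The operators $X_\pm/i$ and $P_t$ preserve the property $F(\bar z)=\overline{F(z)}$, and $\rho$ is real. Hence $\Gamma_{\alpha,j}/i^r$ is real. The square of the pair of conjugate terms is then even across the face, and we obtain exactly half of the full sum. This is the convention in Eq. (6).

Thus $\langle Q(b)^2\rangle\to2\pi\gamma B_{\rm cut}$ for every $b$, where $B_{\rm cut}$ is Eq. (6) with the cutoffs.

*Step 5: normality at fixed $b$.* We use the fourth moment theorem [17] and the invariance principle [18] in the following form. A vector of homogeneous multilinear forms of fixed degrees, in independent, identically distributed, bounded and standardized variables, is asymptotically Gaussian provided that:

1. its covariances converge;
2. the coefficients of its linear forms tend uniformly to zero;
3. for each form of degree $r\ge2$ and each $1\le l<r$, the symmetrized kernel, viewed as a matrix $\mathsf Q$ between $l$ and $r-l$ indices, satisfies $\|\mathsf Q\mathsf Q^{T}\|_{\rm HS}\to0$.

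By Eq. (S17), the absolute row and column sums of $\mathsf Q$ are $O(N^{r/2-l-1/4})$ and $O(N^{l-r/2-1/4})$. Schur's test gives an operator norm $O(N^{-1/4})$. As $\|\mathsf Q\|_{\rm HS}$ is bounded, condition 3 holds.

Also $\max|Q_1|=O(N^{-1/4})$ and $\sum|Q_1|=O(N^{1/4})$. So condition 2 holds, and $Q(b)$ is asymptotically uncorrelated with the block values $\beta_{[m]}$.

To reduce to bounded variables, fix a large $\eta_*$. Replace each $\eta_m>\eta_*$ by an independent copy conditioned to be at most $\eta_*$, and standardize. By multilinearity, the $L^2$ change in $Q(b)$ and in the block values vanishes as $\eta_*\to\infty$, uniformly in $N$.

The new variables are independent of the variables $\eta_m\mathbf 1(\eta_m>\eta_*)$. The latter determine $S_N$ up to $O(N^{1/2-2/\epsilon})\to0$. It follows that $Q(b)$, the vector of block values and $S_N$ converge jointly to three independent limits. The first is centered Gaussian with variance $2\pi\gamma B_{\rm cut}$.

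*Step 6: substitution.* All derivatives of $Q$ in $b$ have the form (S17) with extra powers of $x$, so they are bounded in $L^2$. By Sobolev embedding, $Q$ is equicontinuous in probability on bounded sets.

Partition such a set into small cells, and on each cell replace the random $b$ by a fixed point. The limit in Step 5 is the same for every $b$ and is independent of the block values. So $Q$ at the random $b$ has that same Gaussian limit, independent of $S$.

As the cutoffs are removed, $B_{\rm cut}$ increases to $B$. The variables $M(\beta_N)$ are tight by Eqs. (S10) and (S13), so $B<\infty$. Finally, $2\pi\gamma B=V_1$. ∎

### VI. Limit laws and variance

*Proof of Theorem 1.* We have $|\chi(y)+a_2y^2|\le C\min(y^2,y^4)$. By Eq. (S1),

$$\Sigma=-a_2N^{2/\epsilon-1}S_N+O(N^{1-\epsilon/2})\quad\text{in }L^1 .$$

In Eq. (S15), choose $p$ so close to $\epsilon/2$ that $1/p-\kappa<2/\epsilon$. Since $\beta_N$ is tight, Eq. (S10) gives $\mathcal R(\beta_N)=o(N^{2/\epsilon-1})$ in probability. Equations (S9) and (S14) become

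$$I-a=N^{-1/4}M(\beta_N)-a_2N^{2/\epsilon-1}\,[S_N+o(1)],$$

with $o(1)$ tending to zero in probability. For $\epsilon<8/3$ the second term dominates, because $M(\beta_N)$ is tight. For $\epsilon\ge8/3$ we apply Lemma 4. ∎

*Proof of Theorem 2.* Let $\Omega$ be the event $|\beta_N|\le N^{\kappa'}$, with $\kappa'>0$ small. The Fuk–Nagaev inequality [19] and Eq. (2) give

$$\mathrm{Prob}(\Omega^c)\le CN^{1-\epsilon/2-\epsilon\kappa'} .$$

We have $0\le\mathcal I\le\Lambda$. Also, $\Sigma$ has bounded summands and bounded variance, so all its moments are bounded. By Hölder's inequality, $\Omega^c$ contributes $o(N^{1-\epsilon/2})$ to the mean square of $\mathcal I(\beta_N)-a-\Sigma$.

On $\Omega$, the use of Eq. (S10) costs only a factor $N^{\kappa'/2}$ in Eq. (S15). Thus, in $L^2$,

$$I-a=\Sigma+N^{-1/4}M(\beta_N)\mathbf 1_\Omega+o(N^{1/2-\epsilon/4}).\tag{S18}$$

Since $\chi(y)^2\le C\min(y^4,1)$ and $\epsilon<4$, Eq. (2) gives $\langle\Sigma^2\rangle=[V_2+o(1)]N^{1-\epsilon/2}$.

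The middle term of Eq. (S18) is $O(N^{-1/4+\kappa'/2})$ in $L^2$. This proves $\langle I\rangle\to a$. For $\epsilon<3$ that term is absorbed in the error, which proves Eq. (8) in this range.

For $\epsilon\ge3$, fix $14/5<p<3$ and define

$$U^p=\sum_{l\in\mathbb Z}(1+|l|)^{-2p/5}\sup_{[l,l+1]}|M|^p .$$

By Eq. (S13) and Sobolev's inequality on unit intervals, $U$ is bounded in $L^p$. So is $\beta_N$. We have $|M(\beta_N)|\le C(1+|\beta_N|)^{2/5}U$, and Hölder's inequality bounds $M(\beta_N)$ in $L^{5p/7}$, where $5p/7>2$.

The squares $M(\beta_N)^2$ are therefore uniformly integrable. By Lemma 4, the variance of $M(\beta_N)\mathbf 1_\Omega$ tends to $V_1$. Its covariance with $N^{1/4}\Sigma$ tends to zero, because $N^{1/4}\Sigma$ is bounded in $L^2$ and tends to zero in probability.

This proves Eq. (8) at $\epsilon=3$, and $\mathrm{Var}\,I\sim V_1N^{-1/2}$ for $\epsilon>3$. Equation (9) follows from $\gamma\omega_L/\sqrt N=v/2N$. ∎
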